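# Sum-free colourings of the integers: sharp asymptotics for up to eight colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,r)$ be the largest number of $r$-colourings without a monochromatic solution of $x+y=z$ that a subset of $\{1,\dots,n\}$ can have. Liu, Sharifzadeh and Staden determined $f(n,2)$ for large $n$, and determined $f(n,r)$ up to a factor $e^{o(n)}$ for $r=3,4,5$. For $4\le r\le 8$ we prove that $f(n,r)\sim c\,(r\lfloor r^2/4\rfloor)^{n/4}$, where $c$ depends only on $r$ and $n \bmod 4$, and we determine the extremal sets up to boundedly many elements. We prove a corresponding result for $r=3$. The formula fails for every $r\ge10$. We also show that $\lim f(n,r)^{1/n}$ exists for every $r$, answering a question of the same authors.

## 1. Introduction

A set is *sum-free* if it contains no *Schur triple* $x+y=z$, where $x=y$ is allowed. A colouring is *valid* if every colour class is sum-free. Let $f(A,r)$ be the number of valid colourings $A\to[r]$, and let $f(n,r)=\max_{A\subseteq[n]}f(A,r)$. Put
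$$h=\lfloor n/2\rfloor,\qquad O=\{x\in[n]:x\text{ odd}\},\qquad I=(h,n],\qquad V_K=(h-K,h+K]\cup(n-2K,n].$$
These intervals consist of integers. Logarithms are natural. Let
$$B_3=9,\qquad B_r=r\lfloor r^2/4\rfloor\quad(r\ge4).$$

### Previous results

Liu, Sharifzadeh and Staden [LSS] introduced this analogue of the Erdős–Rothschild problem. They proved:

* $f(n,2)=2^{\lceil n/2\rceil}$ for large $n$, with a description of the extremal sets;
* $f(n,r)=B_r^{\,n/4+o(n)}$ for $r=3,4,5$;
* for $r=3$, near-extremal sets differ from $O$ or $I$ in $o(n)$ elements.

They noted that the formula fails for sufficiently large $r$. They left open the case $r=6$, stability for $r=4,5$, an exact result for $r=3$, and the existence of $\lim n^{-1}\log f(n,r)$ for $r\ge6$. I know of no later improvement. Hàn and Jiménez [HJ] studied the problem in certain finite abelian groups; their results do not apply to $[n]$.

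### New results

Let $\mathcal U_3=\{O,I\}$, $\mathcal U_4=\{O,I,O\cup I\}$, and $\mathcal U_r=\{O\cup I\}$ for $5\le r\le8$.

**Theorem 1.** *Let $3\le r\le8$. There are positive constants $\kappa,C,K,c_0,c_1,c_2,c_3$, depending only on $r$, such that the following hold for all large $n$.*

1. *$f(n,r)=\big(c_{\,n\bmod4}+O(e^{-\kappa n})\big)B_r^{\,n/4}$.*
2. *Every $A\subseteq[n]$ satisfies $f(A,r)\le Ce^{-\kappa\Delta}B_r^{\,n/4}$, where $\Delta=\min_{U\in\mathcal U_r}|A\triangle U|$.*
3. *If $f(A,r)=f(n,r)$, then $A\triangle U\subseteq V_K$ for some $U\in\mathcal U_r$.*
4. *For $r=3$, part 3 holds with $U=I$. Moreover $f(n,3)=c\cdot3^{\lceil n/2\rceil}$ exactly, where $c\ge16/9$ is rational and depends only on the parity of $n$. In particular, no extremal set is sum-free.*

Thus $f(n,6)$, $f(n,7)$ and $f(n,8)$ have orders $54^{n/4}$, $84^{n/4}$ and $128^{n/4}$. For these values of $r$ even the exponential growth rate is new.

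**Theorem 2.** *The limit $\lambda_r=\lim_{n\to\infty}f(n,r)^{1/n}$ exists for every $r$. For every $r\ge10$,*
$$B_r^{1/4}<\lambda_r<0.422\,r,$$
*and $\lambda_r>0.385\,r$ for all large $r$.*

So $r=9$ is the only value of $r\ge4$ for which it remains undecided whether $\lambda_r=B_r^{1/4}$. We do not evaluate the constants in Theorem 1.

The main new tool is a set of sharp weighted inequalities for a single sum-free set (Lemma 4). A self-similarity argument in Section 5 then removes the factor $e^{o(n)}$. No computer search is used.

## 2. Tools

We often use $|X+X|\ge2|X|-1$ for finite $X\subseteq\mathbb Z$, and the bound $\lceil n/2\rceil$ on the size of a sum-free subset of $[n]$. We also need four published results.

**Theorem A** (Deshouillers, Freiman, Sós and Temkin [DFST]; see also [T, Theorem 1.2]). *Every sum-free $S\subseteq[n]$ has $|S|\le2n/5+O(1)$, or consists of odd numbers, or has $\min S\ge|S|$.*

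**Theorem B** (Freiman [F]; see also [BG]). *If $D\subseteq\mathbb Z$ is finite and $|D+D|\le3|D|-4$, then $D+D$ contains an arithmetic progression with $2|D|-1$ terms and difference $\gcd(D-D)$.*

**Theorem C** (Green [G1]). *There is a family of $e^{o(n)}$ subsets of $[n]$, each with $o(n^2)$ Schur triples, such that every sum-free subset of $[n]$ lies in one of them.*

**Theorem D** (Green [G2]). *For each $\varepsilon>0$ there is $\eta>0$ such that, for large $n$, any subset of $[n]$ with at most $\eta n^2$ Schur triples can be made sum-free by deleting at most $\varepsilon n$ elements.*

We recall the reduction used in [LSS] and [HJ]. For a tuple $\mathbf S=(S_1,\dots,S_r)$ of sum-free subsets of $[n]$, put
$$m(x)=|\{i:x\in S_i\}|,\qquad W(\mathbf S)=\sum_{x\in[n]}\log^+m(x),$$
where $\log^+m=\log\max(m,1)$. Giving each $x$ a colour $i$ with $x\in S_i$ shows that $f(\bigcup S_i,r)\ge e^{W(\mathbf S)}$.

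Conversely, Theorems C and D provide $e^{o(n)}$ tuples with the following property. Each valid colouring $\sigma$ of any $A\subseteq[n]$ can be *assigned* to one of these tuples $\mathbf S$ so that $x\in S_{\sigma(x)}$ for all but $o(n)$ elements $x\in A$. For fixed $A$, at most $e^{W(\mathbf S)+o(n)}$ colourings are assigned to $\mathbf S$: first choose the exceptional elements and their colours, then colour the rest. All estimates are uniform in $A$. Hence
$$\log f(n,r)=\max_{\mathbf S}W(\mathbf S)+o(n).\tag{1}$$

## 3. Weighted inequalities for sum-free sets

In Sections 3 and 4 we consider sequences of sets with $n\to\infty$. We pass to subsequences so that all relevant limits exist and, whenever there are finitely many alternatives, the same one holds for every $n$.

Let $Q_1,Q_2$ be the sets of even and of odd numbers in $[h]$. Let $Q_3,Q_4$ be the sets of even and of odd numbers in $I$. For a sum-free $S\subseteq[n]$, write $X_q=S\cap Q_q$ and define the *profile*
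$$v=(a,b,c,d)=\lim\frac4n\big(|X_1|,|X_2|,|X_3|,|X_4|\big),\qquad \tau=a+b+c+d.$$
Call $S$ *odd* if $S\subseteq O$. Otherwise call it *small* if $\tau\le8/5$, and *high* if $\tau>8/5$. By Theorem A, a high set has $\min S\ge|S|>2n/5$.

Call $u\in\mathbb R^4$ *admissible* if $0<u_4=\min_q u_q$ and $u_1+u_2<2(u_3+u_4)$.

**Lemma 3.** *If $S$ is high and $u$ is admissible, then $u\cdot v\le u_3+u_4$, with equality only if $v=(0,0,1,1)$.*

*Proof.* Let $\mu=\max(a,b)$. Both $X_1+X_1$ and $X_2+X_2$ lie in $Q_3\setminus S$, so $c\le1-2\mu$. If $\mu>0$, then $|S|\le\min S\le(1-\mu+o(1))n/2$, so $\tau\le2-2\mu$. The last bound also holds if $\mu=0$. Therefore
$$u\cdot v=u_4\tau+(u_3-u_4)c+(u_1-u_4)a+(u_2-u_4)b\le u_3+u_4-\mu(2u_3+2u_4-u_1-u_2).$$
So $u\cdot v=u_3+u_4$ forces $\mu=0$ and $\tau=2$. ∎

**Lemma 4.** *If $S$ is sum-free and $\tau\le8/5$, then $a\le1/2$ and*
$$\begin{aligned}
L_1&:=5a+4b+4c+2d\le6,\\
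L_2&:=5a+3b+4c+2d\le28/5,\\
L_3&:=5a+4b+3c+2d\le28/5.
\end{aligned}$$

The three displayed bounds are all attained by $\{x:x\equiv\pm1\pmod5\}$.

*Proof.* Halving the elements of $X_1$, or of $X_1\cup X_3$, gives a sum-free set. Hence $a\le1/2$ and $a+c\le1$. The positive differences of elements of $X_4$ lie in $Q_1\setminus S$, so $a+d\le1$. The set $X_2+X_2$ lies in $(Q_1\cup Q_3)\setminus S$, so $a+2b+c\le2$.

Put $D=X_2\cup(-X_2)$. No element of $D+D$ has its absolute value in $S$. Abbreviate
$$\theta=a+3b+c,\qquad\xi=2a+c,\qquad\psi=3a+2b+c,\qquad\zeta=2b+3c.$$

**Case 1: $a=0$ or $\theta>2$.** We first show that
$$\xi\le1,\qquad\psi\le2.\tag{2}$$
For $a=0$ these are already known. Suppose that $a>0$ and $\theta>2$. Then $b>1/3$, $|D|=(b+o(1))n/2$, and
$$|D+D|\le(2-a-c+o(1))n/2\le3|D|-4.$$
The even number $g=\gcd(D-D)$ satisfies $b\le2/g$, so $g<6$. It divides $2x$ for each $x\in X_2$, and these $x$ are odd, so $g=2$.

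By Theorem B, $D+D$ contains a run $J$ of $2|D|-1$ consecutive even integers. It also contains $-J$, and the two runs meet because $2|J|>|D+D|$. Their union is a run symmetric about $0$, so it contains every even integer in $[0,2|D|-2]$. Thus $\min X_1\ge(b-o(1))n>n/4$. This gives $a\le1-2b$. It also gives $X_1+X_1\subseteq Q_3\setminus S$, so $\xi\le1$. Adding $a+2b\le1$ and $\xi\le1$ proves (2).

If $d=0$, then
$$L_1\le2\xi+2\psi\le6,\qquad L_2\le\tfrac52\xi+\tfrac32\psi\le\tfrac{11}2,\qquad L_3\le\xi+2\psi\le5.$$

If $d>0$, we adapt an argument from the last five-colour case of [LSS]. Take $z\in X_4$, and put $X'=X_2\cap[1,n/4]$ and $X''=X_2\setminus X'$. The set $Q_3\setminus S$ contains $X''+X''$. It also contains $z+X'$ if $z\le3n/4$, and $z-X'$ otherwise. Hence $b\le\frac32(1-c)$, that is, $\zeta\le3$. Therefore
$$\begin{aligned}
L_1&\le2\tau+\tfrac12\xi+\tfrac34\psi+\tfrac14\zeta\le\tfrac{119}{20},\\
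L_2&\le2\tau+\tfrac76\xi+\tfrac13\psi+\tfrac16\zeta\le\tfrac{83}{15},\\
L_3&=2\tau+\psi\le\tfrac{26}5.
\end{aligned}$$

In the remaining cases we assume $a>0$ and $\theta\le2$.

**Case 2: every even element of $S$ is $2\bmod4$.** Let $D_1=\{x\in D:x\equiv1\pmod4\}$, so that $|D_1|=|X_2|$. The elements of $D_1+D_1$ have at least $|X_2|$ distinct absolute values. These are all $2\bmod4$ and lie in $[n]\setminus S$. Hence $a+b+c\le1$, and
$$L_2,L_3\le L_1=(a+d)+\tau+3(a+b+c)\le\tfrac{28}5.$$

**Case 3: $a+c>4/5$, and Case 2 does not hold.** Apply Theorem A to $\{x/2:x\in X_1\cup X_3\}\subseteq[h]$. It shows that every even element of $S$ exceeds $2n/5$. So $a\le1/5$ and, as before, $\xi\le1$. Then
$$\begin{aligned}
L_1&\le2\tau+\tfrac23\theta+\tfrac43\xi\le\tfrac{88}{15},\\
L_2&\le2\tau+\tfrac13\theta+\tfrac53\xi\le\tfrac{83}{15},\\
L_3&=2\tau+\tfrac23\theta+\tfrac13\xi+\tfrac53a\le\tfrac{26}5.
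\end{aligned}$$

**Case 4: $a+c\le4/5$.** We claim that $\tau+3(a+b)\le4$. This is clear if $a+b\le4/5$. Otherwise apply Theorem A to $Y=S\cap[h]$, which contains an even number, to get $\min Y\ge|Y|$. Then $S$ and $Y+Y$ are disjoint subsets of $[|Y|,n]$, and the claim follows.

Together with $\tau\le8/5$, the claim gives $2\tau+a+b\le4$ and $2\tau+2(a+b)\le24/5$. Hence
$$\begin{aligned}
L_1&=(2\tau+a+b)+\tfrac53(a+c)+\tfrac13\theta\le6,\\
L_2&=(2\tau+a+b)+2(a+c)\le\tfrac{28}5,\\
L_3&=(2\tau+2a+2b)+(a+c)\le\tfrac{28}5.
\end{aligned}$$
This completes the proof. ∎

## 4. The optimisation problem for $3\le r\le8$

For $P\subseteq[r]$, define a tuple $T^P$ by $T_i^P=O$ for $i\in P$ and $T_i^P=I$ otherwise. Call $P$ *optimal* if
$$r\max(|P|,1)\max(r-|P|,1)=B_r.$$
This means $|P|\in\{0,3\}$ for $r=3$, $|P|\in\{0,2,4\}$ for $r=4$, and $|P|\in\{\lfloor r/2\rfloor,\lceil r/2\rceil\}$ for $r\ge5$.

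**Proposition 5.** *Let $3\le r\le8$. For any sequence of $r$-tuples of sum-free sets, $\Phi:=\lim\frac4nW(\mathbf S)\le\log B_r$. If equality holds, then along a subsequence there is an optimal $P$ with $|S_i\triangle T_i^P|=o(n)$ for all $i$.*

*Proof.* Suppose that $s$ of the sets are odd, $t$ are high and $k$ are small. Until the last paragraph, assume that each odd set equals $O$.

### Linear bounds

Put $\alpha=\frac13\log3$, $\alpha'=\frac12\log2$ and $\delta_j=\log(1+1/j)$. To six decimal places:

| $\alpha$ | $\alpha'$ | $\delta_2$ | $\delta_3$ | $\delta_4$ | $\delta_5$ | $\delta_6$ | $\delta_7$ |
|---|---|---|---|---|---|---|---|
| .366204 | .346574 | .405465 | .287682 | .223144 | .182322 | .154151 | .133531 |

Define the lines $\ell_0(x)=\alpha x$ and $\ell_j(x)=\log j+\delta_j(x-j)$ for $j\ge3$. Each is at least $\log^+x$ at all integers $x\ge0$. For $\ell_0$ this holds because $(\log x)/x$ is largest among positive integers at $3$. For $\ell_j$ it follows from concavity and $\ell_j(0)>\log j-1>0$.

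The increments of $\log^+$ beyond $2$ are at most $\delta_2$, and $\alpha'<\delta_2$. So we also have
$$\log^+(x+y)\le\alpha'x+\delta_2y\qquad(x\in\{0,1,2\},\ y\in\mathbb Z_{\ge0}).\tag{3}$$

Let $H(w)$ be the maximum of $w\cdot v$ over all $v\ge0$ satisfying $\tau\le8/5$ and the four inequalities of Lemma 4. It is unchanged when $w_2$ and $w_3$ are exchanged. In each row of the next table, the middle entry dominates $w\cdot v$ coefficient by coefficient.

| $w$ | dominating form | $H(w)\le$ |
|---|---|---|
| $(\alpha,\alpha,\alpha,\delta_3)$ | $.208\tau+.04L_1$ | $.573$ |
| $(\alpha,\delta_3,\alpha,\delta_4)$ | $.08\tau+.072L_2$ | $.532$ |
| $(\alpha,\delta_2,\delta_2,\delta_4)$ | $.04\tau+.092L_1$ | $.616$ |
| $(\alpha,\delta_3,\delta_3,\delta_5)$ | $.0598\tau+.0269L_1+.0172(L_2+L_3)$ | $.45$ |
| $(\alpha,\delta_3,\delta_3,\delta_6)$ | $.0206\tau+.0668L_1+.012a$ | $.44$ |

Bound $\log^+m(x)$ on $Q_1,Q_2,Q_3,Q_4$ by the lines $\ell_0,\ell_i,\ell_j,\ell_p$ respectively, and let $w$ be their vector of slopes. If $w$ is admissible, Lemmas 3 and 4 give
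$$\Phi\le\ell_i(s)+\ell_j(t)+\ell_p(s+t)+kH(w).\tag{4}$$
We call this *using lines $(i,j,p)$*. Every choice below is admissible, even after exchanging $i$ and $j$, because $w_4$ is the least slope and $w_3+w_4\ge\delta_4+\delta_6>\alpha$. So arguments based on (4) are symmetric in $s$ and $t$.

In each case we show that $\Phi\le\log B_r$, and that equality requires $k=0$ and equality in Lemma 3 for every high set.

### Six and seven colours

Lines $(3,3,5)$, together with $\delta_3+\delta_5=\log\frac85>.47$, give for any $r$
$$\Phi\le\log54+(r-6)\log\tfrac85-.02k.\tag{5}$$
This settles $r=6$. For $r=7$, lines $(3,3,6)$ and $\delta_3+\delta_6>.441$ give $\Phi\le\log84-.001k$.

### Eight colours

*(i) $k\ge4$.* By (5), $\Phi\le\log128+\log1.08-.08<\log128$.

*(ii) $k\le3$ and $s\ne t$.* By symmetry assume $s>t$. Use lines $(4,3,6)$, so that $w=(\alpha,\delta_4,\delta_3,\delta_6)$. We have $w\cdot v=\mu_0\tau+\mu_2L_2+\mu_3L_3+\rho a$, where
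$$\mu_2=\tfrac13(2\delta_3-\delta_4-\delta_6),\qquad\mu_3=\tfrac13(2\delta_4-\delta_3-\delta_6),$$
$$\mu_0=\delta_6-2\mu_2-2\mu_3,\qquad\rho=\alpha+\delta_6-\delta_3-\delta_4.$$
These four numbers are positive (about $.0660$, $.0015$, $.0191$ and $.0095$). The four corresponding constraints are tight at $(\frac12,\frac3{10},\frac3{10},\frac12)$. Hence
$$H(w)\le H_0:=w\cdot(\tfrac12,\tfrac3{10},\tfrac3{10},\tfrac12)=.4134\ldots$$
Since $\delta_3>\delta_4$ and $s\ge t+1$, (4) gives
$$\Phi\le\ell_4\big(\tfrac{9-k}2\big)+\ell_3\big(\tfrac{7-k}2\big)+\ell_6(8-k)+kH_0.$$
The right side increases with $k$, because $\frac12(\delta_3+\delta_4)+\delta_6<.41$. Taking $k=3$, we get
$$\Phi\le\tfrac32\alpha+\ell_4(3.9)+\ell_3(2.9)+\ell_6(6.5)=\log128+\frac1{10}\log\frac{3^{21}7^5}{5\cdot2^{45}}.$$
This is less than $\log128$, since
$$3^{21}7^5=175\,807\,156\,282\,821<175\,921\,860\,444\,160=5\cdot2^{45}.$$

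*(iii) $(s,t,k)=(3,3,2)$.* Let $\gamma=(2\alpha'+\delta_6)/3$, which lies between $\delta_4$ and $\delta_3$. On $Q_1$ use (3), with the first variable counting the small sets. On $Q_2$ and $Q_3$ use the line $\log4+\gamma(m-4)$, which is a convex combination of $\ell_3$ and $\ell_4$. On $Q_4$ use $\ell_6$.

The high sets receive the admissible weights $(\delta_2,\gamma,\gamma,\delta_6)$. The small sets receive $w=(\alpha',\gamma,\gamma,\delta_6)$, and
$$w\cdot v=\tfrac13(5\delta_6-2\alpha')\tau+\tfrac13(\alpha'-\delta_6)L_1.$$
Both coefficients are positive, and both constraints are tight at $(\frac4{15},\frac12,\frac12,\frac13)$. Therefore
$$\Phi\le\tfrac8{15}\alpha'+2\log4+\ell_6(\tfrac{20}3)=\log128+\frac1{15}\log\frac{294^5}{2^{41}}.$$
This is less than $\log128$, since $294^5=2\,196\,527\,536\,224<2\,199\,023\,255\,552=2^{41}$.

*(iv) $(s,t,k)=(4,4,0)$.* Lines $(3,3,7)$ give $\Phi\le\log128$.

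### Three, four and five colours

Here the bound is known from [LSS], but we need the equality cases.

Lines $(0,0,0)$ give $\Phi\le\alpha(2r-2k/5)$. This settles $r=3$. It also settles $r\in\{4,5\}$ with $k\ge2$, since $7.2\alpha<\log16$ and $9.2\alpha<\log30$.

For $r=4$ and $k=1$, lines $(0,0,3)$ give $\Phi\le\log9+.573<\log16$.

Lines $(3,0,4)$ give the following bounds, which also hold with $s$ and $t$ exchanged:

* $\Phi\le\log16$ for $(s,t,k)=(4,0,0)$;
* $\Phi\le\log20+\alpha<\log30$ for $(4,1,0)$ and $(5,0,0)$;
* $\Phi\le\log12+\alpha+.532<\log30$ for $(3,1,1)$ and $(4,0,1)$.

For $(3,1,0)$, even numbers contribute nothing, and the high set has $b\le1/5$. So $\Phi\le\log12+\delta_3/5<\log16$.

The remaining triples are $(1,3,0)$, $(2,2,0)$, $(2,3,0)$, $(3,2,0)$ and $(2,2,1)$. If an element lies in $y$ high sets and $z$ small sets, bound its contribution on $Q_1,\dots,Q_4$ respectively by
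$$\alpha(y+z),\qquad\log s+\delta_s(y+z),\qquad\frac{\log t}t\,y+\delta_2z,\qquad\ell_4(s+y+z).$$
The third bound follows from (3) if $t=2$, and from $\ell_0$ if $t=3$. The high sets receive weights $(\alpha,\delta_s,\frac{\log t}t,\delta_4)$, which are admissible because $\alpha+\log2<2\delta_4+2\alpha'$. Thus
$$\Phi\le\log\big(st(s+t)\big)+kH(\alpha,\delta_s,\delta_2,\delta_4).$$
This suffices when $k=0$. For $(2,2,1)$ it is at most $\log16+.616<\log30$.

### Equality

If $\Phi=\log B_r$, then $k=0$ and every high set differs from $I$ in $o(n)$ elements. Evaluating $\Phi$ shows that the set $P$ of indices of the odd sets is optimal.

For a general tuple, enlarge every odd set to $O$. This does not decrease $W$, so the upper bound follows. If the original tuple attains equality, so does the enlarged one, and hence $s\ne1$. Each odd number missing from some odd set then costs at least $\log\frac r{r-1}$ in $W$, so there are $o(n)$ such numbers. ∎

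## 5. Proof of Theorem 1

Fix $3\le r\le8$ and put $\beta=B_r^{1/4}$. Throughout this section $P$ ranges over optimal sets and $n$ is large. The positive constants $C,\kappa$ depend only on $r$ and may change from line to line.

The *$P$-list* of $x$ is $\{i:x\in T_i^P\}$; let $m_P(x)$ be its size. Put $U_P=\bigcup_iT_i^P\in\mathcal U_r$. Then $m_P\ge2$ on $U_P$, and $m_P=0$ elsewhere. The product $M_P(n)=\prod_{x\in U_P}m_P(x)$ satisfies $M_P(n+4)=B_rM_P(n)$. So $\beta^{-n}M_P(n)$ depends only on $P$ and $n\bmod4$. In particular,
$$f(n,r)\ge M_P(n)\ge c_*\beta^n\tag{6}$$
for some constant $c_*>0$.

### Step 1. Irregular colourings are rare

Call a valid colouring *regular* if, for some $P$:

* each colour in $P$ occurs only on odd numbers, and occurs somewhere in $[1,n/4]$;
* each colour outside $P$ occurs only above $2n/5$, and occurs on some even number.

**Lemma 6.** *Every $A\subseteq[n]$ has at most $e^{-\kappa n}\beta^n$ valid colourings that are not regular.*

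*Proof.* We use matchings of Schur triples, as in the two-colour argument of [LSS]. Fix a small $\eta>0$. By Proposition 5 there is $\varepsilon>0$ such that, for large $n$, any tuple with $W(\mathbf S)\ge(\log\beta-\varepsilon)n$ has $\sum_i|S_i\triangle T_i^P|\le\eta n$ for some $P$. By Section 2, all but $\beta^ne^{-\varepsilon n+o(n)}$ valid colourings $\sigma$ of $A$ therefore admit a $P$ for which
$$Z=\{x\in A:\sigma(x)\text{ is not in the $P$-list of }x\}$$
has size at most $2\eta n$.

Suppose that such a $\sigma$ is not regular. Then some colour $i$ fails in one of two ways.

(a) The colour $i$ is absent from $O\cap[1,n/4]$, if $i\in P$, or from $Q_3$, if $i\notin P$. Either way it is absent from a specified subset of $T_i^P$ of size at least $n/8-1$.

(b) Some $x$ has colour $i$, where either $i\in P$ and $x$ is even, or $i\notin P$ and $x\le2n/5$. Consider the following pairs in $T_i^P$:

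* $\{y,y+x\}$ with $y\le n/2$ odd, if $i\in P$ and $x\le n/2$;
* $\{y,x-y\}$ with $y\le n/4$ odd, if $i\in P$ and $x>n/2$;
* $\{y,y+x\}$ with $h<y\le3n/5$, if $i\notin P$.

In each case there are at least $n/10-1$ pairs, and they form a disjoint union of paths. So we can fix at least $n/20-1$ disjoint pairs. Each forms a Schur triple with $x$, so none has both elements coloured $i$.

Fix $P$, $Z$, $\sigma|_Z$, $i$, the kind of failure, and $x$ in case (b). There are at most $e^{\eta'n}$ choices, where $\eta'\to0$ as $\eta\to0$. Extend $\sigma|_{A\setminus Z}$ to $U_P$ by giving each remaining element the least colour other than $i$ in its list. This map is injective. Its image consists of list colourings of $U_P$ that obey the restriction in (a) or (b). There are at most $(1-r^{-2})^{n/20-1}M_P(n)$ of these. Taking $\eta$ small proves the lemma. ∎

### Step 2. Types

Let $0\le k\le n/6$. A valid colouring has *type $(P,k)$* if the colours in $P$ occur only on odd numbers, and $k$ is the least non-negative integer such that all other colours occur only above $h-k$. Let $N_{P,k}(n,A)$ be the number of colourings of $A$ of this type, divided by $\beta^n$.

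A colouring that is regular for $P$ has a type $(P,k)$ with $k\le n/10+1$. It has no other type. Indeed, suppose it has type $(P',k')$. Every colour occurring in $[1,n/4]$ lies in $P'$, so $P\subseteq P'$. No colour occurring on an even number lies in $P'$, so $P'\subseteq P$.

Any colouring has at most $2^r$ types. So Lemma 6 gives, uniformly in $A$,
$$\beta^{-n}f(A,r)=\sum_P\sum_{k\le n/6}N_{P,k}(n,A)+O(e^{-\kappa n}).\tag{7}$$

### Step 3. Self-similarity

Let $k\le K\le n/6$. The two intervals forming $V_K$ are disjoint. If $x,y>h-K$ and $x+y\le n$, then $x$ and $y$ lie in the first interval and $x+y$ lies in the second.

It follows that a colouring of $A$ has type $(P,k)$ exactly when its restriction to $A\cap V_K$ has that type and every other element has a colour from its $P$-list. Therefore
$$N_{P,k}(n,A)=N_{P,k}(n,A\cap V_K)\prod_{x\in A\setminus V_K}m_P(x).\tag{8}$$

Now let $n'\equiv n\pmod4$ with $n'\ge6K$. Map $V_K(n)$ to $V_K(n')$ by translating the first interval by $(n'-n)/2$ and the second by $n'-n$. This bijection preserves parity, lists, Schur triples, and position relative to $h$ in the first interval.

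If $A\triangle U_P(n)\subseteq V_K(n)$, define $A^{(n')}\subseteq[n']$ by taking $A^{(n')}\triangle U_P(n')$ to be the image of $A\triangle U_P(n)$. By (8) and the periodicity of $\beta^{-n}M_P(n)$,
$$N_{P,k}(n,A)=N_{P,k}\big(n',A^{(n')}\big).\tag{9}$$

**Lemma 7.** *For all $A\subseteq[n]$ and $k\le n/6$,*
$$N_{P,k}(n,A)\le C\min\big\{e^{-\kappa k},\ (2r)^{4k}2^{-|A\triangle U_P|}\big\}.$$

*Proof.* Use (8) with $K=k$. The first factor is at most $r^{4k}\beta^{-n}$. The product vanishes unless $A\setminus V_k\subseteq U_P$, and then it is at most $M_P(n)2^{4k-|A\triangle U_P|}$. This proves the second bound, and hence also the first for bounded $k$.

Now let $k$ be large. By (8), replacing $A$ by $(A\cap V_k)\cup(U_P\setminus V_k)$ does not decrease $N_{P,k}$. Apply (9) with $6k\le n'\le6k+3$. Since $k>n'/10+1$, no colouring of type $(P,k)$ of a subset of $[n']$ is regular. Lemma 6, applied to $n'$, gives $N_{P,k}(n,A)\le e^{-6\kappa k}$. ∎

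Sum Lemma 7 over $k$, using the second bound while $(2r)^{4k}\le2^{|A\triangle U_P|/2}$ and the first afterwards. This gives
$$\sum_kN_{P,k}(n,A)\le Ce^{-\kappa|A\triangle U_P|}.\tag{10}$$
Together with (7), this proves **part 2**.

### Step 4. Extremal sets

Let $A$ be extremal. By (6) and part 2, $|A\triangle U|$ is bounded for some $U\in\mathcal U_r$. Distinct members of $\mathcal U_r$ differ in at least $n/4-1$ elements. So, by (10), the terms of (7) with $U_P\ne U$ total $O(e^{-\kappa n})$. By (6) and Lemma 7, there is a constant $K$ such that
$$\Sigma(A):=\sum_{P:\,U_P=U}\ \sum_{k\le K}N_{P,k}(n,A)\ge\tfrac23\beta^{-n}f(A,r).$$
In particular $\Sigma(A)>0$, so $A\setminus U\subseteq V_K$ by (8).

Suppose there is some $x\in U\setminus(A\cup V_K)$. Then (8) gives $\Sigma(A\cup\{x\})\ge2\Sigma(A)$. By (7), $f(A\cup\{x\},r)\ge(\frac43-o(1))f(A,r)$, a contradiction. This proves **part 3**.

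### Step 5. Asymptotics

Fix $n\bmod4$. By part 3, an extremal set follows one of finitely many patterns. A pattern consists of a choice of $U\in\mathcal U_r$ and of the subset $A\triangle U$ of $V_K$, identified for different $n$ by the translations of Step 3.

Fix a pattern and let $A_n$ be its set in $[n]$. For $U_P=U$, (9) shows that $N_{P,k}(n,A_n)$ is independent of $n$ once $n\ge6\max(k,K)$. It is at most $Ce^{-\kappa k}$. The terms with $U_P\ne U$ total $O(e^{-\kappa n})$. By (7), $\beta^{-n}f(A_n,r)$ therefore converges with error $O(e^{-\kappa n})$. Taking the maximum over the patterns proves **part 1**. The limit is positive by (6).

Finally let $r=3$. If $A\triangle O\subseteq V_K$, then (7) and (10) give $f(A,3)\le(1+o(1))3^{\lceil n/2\rceil}$. Compare this with $I\cup\{h\}$.

* For even $n$, its only Schur triple is $h+h=n$, so it has $2\cdot3^{n/2}$ valid colourings.
* For odd $n$, its only Schur triples are $h+h=n-1$ and $h+(h+1)=n$, so it has $\frac{16}9\,3^{\lceil n/2\rceil}$ valid colourings.

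Thus every extremal set has $A\triangle I\subseteq V_K$. All its Schur triples lie in $V_K$, and so
$$f(n,3)=3^{\lceil n/2\rceil-3K}\max_{Y\subseteq V_K}f(Y,3).$$
The translations of Step 3 preserve Schur triples whenever $n'\equiv n\pmod2$. So this maximum depends only on the parity of $n$, which proves **part 4**. ∎

## 6. Proof of Theorem 2

### Existence of the limit

We combine Fourier transference with the removal lemma. Candela and Sisask [CS], building on Croot [C], used this combination to prove convergence results in $\mathbb Z/p\mathbb Z$. Here the transference has to respect the interval.

Let $G(n)=\max_{\mathbf S}W(\mathbf S)/n$. By (1), it suffices to show that $G(n)$ converges. Fix $\varepsilon>0$, and choose $\eta>0$ so that Theorem D holds with $324\eta$ in place of $\eta$. Let $n$ be large and let $\mathbf S$ attain $G(n)$.

Write $\mathrm e(x)=e^{2\pi\sqrt{-1}\,x}$. For $\xi\in\mathbb Z/3n\mathbb Z$, put
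$$\widehat S_i(\xi)=\frac1{3n}\sum_{x\in S_i}\mathrm e\Big(-\frac{\xi x}{3n}\Big).$$
For $0\le q\le n$, the number of solutions of $x+y+q=z$ in $S_i$ is
$$R_i(q)=9n^2\sum_\xi\widehat S_i(\xi)^2\,\overline{\widehat S_i(\xi)}\;\mathrm e\Big(-\frac{\xi q}{3n}\Big).$$
By Parseval's identity, $\sum_\xi|\widehat S_i(\xi)|^2\le1$. So the set $\Gamma$ of those $\xi$ with $|\widehat S_i(\xi)|\ge\eta$ for some $i$ has size at most $r\eta^{-2}$. By Dirichlet's theorem there is an integer $1\le q\le q_0(r,\eta)$ such that $\xi q/(3n)$ is within $\eta$ of an integer for all $\xi\in\Gamma$. Since $R_i(0)=0$, splitting the sum according to whether $\xi\in\Gamma$ gives
$$R_i(q)=R_i(q)-R_i(0)\le9n^2(2\pi\eta+2\eta)\le81\eta n^2.$$

For $N\ge n$, define
$$\varphi(x)=x+q\lfloor\omega x\rfloor,\qquad\text{where }\omega=(n/N-1)/q.$$
Then $\varphi(x+y)-\varphi(x)-\varphi(y)\in\{0,q\}$. Also, $\varphi(x)=z$ exactly when $x\equiv z\pmod q$ and $zN/n\le x<(z+q)N/n$. So every fibre has $\lfloor N/n\rfloor$ or $\lceil N/n\rceil$ elements, and the fibres over $[n-q]$ lie in $[N]$.

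The set $\varphi^{-1}(S_i)\cap[N]$ has at most $R_i(q)\lceil N/n\rceil^2\le324\eta N^2$ Schur triples. Delete at most $\varepsilon N$ elements to make it sum-free. Each deletion lowers $W$ by at most $\log2<1$, so
$$NG(N)\ge\lfloor N/n\rfloor\big(nG(n)-q_0\log r\big)-r\varepsilon N.$$
Letting $N\to\infty$ and then $n\to\infty$ gives $\liminf G\ge\limsup G-r\varepsilon$. As $\varepsilon$ was arbitrary, $\lambda_r$ exists.

### Failure of the formula for $r\ge10$

Let $F_j=\{x\in[n]:x\equiv\pm j\pmod5\}$ for $j=1,2$. Both sets are sum-free. Take two copies of each, together with $s=\lfloor r/2\rfloor-2$ copies of $O$ and $t=\lceil r/2\rceil-2$ copies of $I$.

On $Q_1,\dots,Q_4$ the multiplicities are $0,s,t,r-4$ at multiples of $5$, and $2,s+2,t+2,r-2$ elsewhere. Since $B_r=(s+2)(t+2)r$,
$$\Big(\frac{\lambda_r^4}{B_r}\Big)^5\ge\frac s{s+2}\cdot\frac t{t+2}\cdot\frac{r-4}r\cdot\Big(\frac{2(r-2)}r\Big)^4\ge\Big(\frac35\Big)^3\Big(\frac85\Big)^4>1.$$

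### The upper bound

Every profile of a sum-free set satisfies $5a+4b+4c+2d\le6$. This is trivial for odd sets, follows from Lemma 3 for high sets, and is Lemma 4 for small sets.

For $0<w\le1/e$ and integers $m\ge0$, we have $\log^+m\le wm-1-\log w$. When $r\ge10$, apply this on $Q_1,\dots,Q_4$ with the weights $\frac2{3r}(5,4,4,2)$. We get
$$4\log\lambda_r\le4-4-\log\Big(160\Big(\frac2{3r}\Big)^4\Big).$$
Hence $\lambda_r\le(81/2560)^{1/4}r<0.422\,r$.

### The lower bound for large $r$

Choose $S_1,\dots,S_r$ independently from the following distribution. Take $O$ and $I$ with probability $.2$ each, and $F_1$ and $F_2$ with probability $.18$ each. With the remaining probability $.24$, take Erdős's random sum-free set [E]: those $x$ for which the fractional part of $\vartheta x$ lies strictly between $1/3$ and $2/3$, where $\vartheta$ is uniform on the unit interval.

On $Q_1,\dots,Q_4$, the probability $p(x)=\Pr(x\in S_1)$ equals $.08,.28,.28,.48$ at multiples of $5$, and $.26,.46,.46,.66$ elsewhere. By Chebyshev's inequality, $\mathbb E\log^+m(x)\ge\log(rp(x))-o(1)$ as $r\to\infty$, uniformly in $x$ and $n$. Hence
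$$\liminf_{r\to\infty}\frac{\lambda_r}r\ge(.08\cdot.28^2\cdot.48)^{1/20}(.26\cdot.46^2\cdot.66)^{1/5}>0.385.$$
This completes the proof of Theorem 2. ∎
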